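\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
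\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\alb}{\operatorname{alb}}

\begin{document}

\title[Non-dense orbits]{Non-dense orbits with small arithmetic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a surjective endomorphism of a smooth projective threefold over a number field, with first dynamical degree $d_1(f)>1$. Consider the points of bounded degree whose orbit is not Zariski dense and whose arithmetic degree is less than $d_1(f)$. We prove that one iterate of $f$ carries all of them into finitely many periodic subvarieties of small dynamical degree. So the Kawaguchi--Silverman conjecture for $f$ is equivalent to the small Arithmetic Non-Density conjecture for $f$, and the latter holds whenever $f$ is not an automorphism. The main geometric input, valid in every dimension, is a uniform degree bound for rational curves in orbit closures of an automorphism. We also use it to prove a non-density theorem in higher dimensions.
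\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varieties and morphisms are defined over a number field $K$ unless we say otherwise. Points and subvarieties are taken over $\Kb$.

Let $f:X\to X$ be a surjective endomorphism of a projective variety with first dynamical degree $d_1(f)>1$. The \textit{arithmetic degree} of a point $x$ is $\alpha_f(x)=\lim_n h(f^n(x))^{1/n}$, where $h\ge1$ is an ample height. It is at most $d_1(f)$. Write $O_f(x)$ for the forward orbit of $x$ and $X(d)$ for the set of points of degree at most $d$ over $K$, and put
\begin{align*}
Z_f(d)&:=\{x\in X(d)\mid \alpha_f(x)<d_1(f)\},\\
Z^\circ_f(d)&:=\{x\in Z_f(d)\mid O_f(x)\text{ is not Zariski dense in }X\}.
\end{align*}
An irreducible subvariety $V$ with $f^s(V)=V$ for some $s>0$ has \textit{small dynamical degree}, or is \textit{SDD}, if $d_1(f^s|_V)<d_1(f)^s$.

\begin{conjecture}\label{conj}
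For every $d\ge 1$, the following hold.
\begin{enumerate}
\item \textup{(Kawaguchi--Silverman conjecture, KSC; \cite{KS16})} $Z_f(d)=Z_f^\circ(d)$.
\item \textup{(Small Arithmetic Non-Density conjecture, sAND; \cite{MMSZ23})} $Z_f(d)$ is not Zariski dense in $X$.
\end{enumerate}
\end{conjecture}

Clearly sAND implies KSC. Since KSC deals with one orbit at a time, the converse comes down to a question of uniformity.

\begin{question}\label{Q}
Is $Z_f^\circ(d)$ contained in a proper closed subset of $X$?
\end{question}

\begin{remark}
(1) Matsuzawa, Meng, Shibata, Zhang and Zhong \cite{MMSZZ22} studied SDD subvarieties with this converse in view. They deduced it from three further statements \cite[Theorem 3.4]{MMSZZ22}. One of these is the finiteness of the set $S_f$ of maximal periodic SDD subvarieties that are $f$-invariant. They proved that $S_f$ contains only finitely many divisors, and that it is finite when $X$ is a surface. On a smooth projective threefold, however, $S_f$ can be infinite (Example \ref{ex}). So the bound $d$ has to enter the argument.

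(2) sAND is known for surfaces, abelian varieties, hyperk\"ahler varieties, Mori dream spaces and several other classes \cite[Theorem 1.5]{MMSZ23}. For non-isomorphic endomorphisms of smooth threefolds, Meng and Zhang \cite{MZ23} proved KSC, and they proved sAND when no iterate of $f$ preserves a non-constant rational function. The case they left open asks for uniformity in a complete family of surfaces. For families over non-complete bases, statements of this kind are equivalent to the Morton--Silverman conjecture \cite[Theorem 1.8]{MMSZ23}.
\end{remark}

We have three main results. The first answers Question \ref{Q} for smooth threefolds, with no assumption on the birational type of $X$ or on the degree of $f$.

\begin{theorem}\label{main-3}
Let $f$ be a surjective endomorphism of a smooth projective threefold $X$ with $d_1(f)>1$, and let $d\ge1$. Then there are an integer $m\ge0$ and finitely many $f$-periodic SDD subvarieties $V_1,\dots,V_r$ such that
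$$Z_f^\circ(d)\subseteq f^{-m}(V_1\cup\dots\cup V_r).$$
In particular, sAND holds for $f$ if and only if KSC holds for $f$.
\end{theorem}

Every case of KSC for smooth threefolds therefore yields the same case of sAND. We record four of them. Here $q(X)=h^1(X,\OO_X)$, and $d_2(f)$ is the second dynamical degree.

\begin{corollary}\label{main-cor}
Let $f$ and $X$ be as in Theorem \ref{main-3}. Then sAND holds for $f$ in each of the following cases.
\begin{enumerate}
\item $f$ is not an automorphism.
\item Some iterate of $f$ preserves a non-constant rational function.
\item $q(X)>0$.
\item $d_2(f)<d_1(f)$ or $d_2(f)=d_1(f)^2$.
\end{enumerate}
\end{corollary}

We do not prove KSC, and hence not sAND, for the remaining automorphisms. They satisfy $q(X)=0$ and $d_1(f)\le d_2(f)<d_1(f)^2$. For them, Theorem \ref{main-3} says that sAND can fail only because of a single dense orbit.

Our treatment of automorphisms uses no classification of threefolds. The difficulty is to exclude a Zariski dense sequence of invariant curves of growing degree on which $f$ has infinite order. The second main result does this for rational curves, in any dimension.

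\begin{theorem}\label{main-curve}
Let $f$ be an automorphism of a smooth projective variety $X$ over an algebraically closed field of characteristic zero, and let $N$ be a line bundle with $f^*N\cong N$. Then there is a constant $c$ with the following property. Suppose $V=\overline{O_f(x)}$ is irreducible of positive dimension and $N|_V$ is ample. Then $x$ lies on a rational curve $C\subseteq V$ with $N\cdot C\le c$.
\end{theorem}

The essential case is that of a curve on which $f$ acts as $t\mapsto t+1$, where the multipliers of $f$ give no information. We express the degree of such a curve as a regular function of its jet at $t=\infty$. We then show that an equivariant deformation of a jet of fixed order comes, to low order, from an equivariant deformation of the whole curve. So the differential of this function vanishes at every such curve.

The third result applies Theorem \ref{main-curve} in higher dimensions. For an automorphism $f$ and a point $x$, set $\delta_f(x):=d_1(f^s|_V)^{1/s}$, where $V$ is a component of $\overline{O_f(x)}$ and $f^s(V)=V$. Set $\mu_i(f):=d_i(f)/d_{i-1}(f)$.

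\begin{theorem}\label{main-n}
Let $f$ be an automorphism of a smooth projective variety $X$ with $q(X)=0$ and $d_1(f)>1$. Assume that $f^*|_{\N^1(X)}$ is semisimple. Let $d\ge 1$.
\begin{enumerate}
\item The set $\{x\in X(d)\mid\delta_f(x)=1\}$ is not Zariski dense.
\item Suppose that no $\mu_i(f)$ lies strictly between $1$ and $d_1(f)$, as is the case when $d_2(f)\le d_1(f)$. Then $\{x\in X(d)\mid\delta_f(x)<d_1(f)\}$ is not Zariski dense. So KSC for automorphisms in dimension at most $\dim X$ implies sAND for $f$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

\begin{notation}
Let $f$ be a surjective endomorphism of a projective variety $X$ of dimension $n$, and let $H$ be an ample divisor.
\begin{itemize}
\item $\N^1(X)$ is the real vector space of Cartier divisors modulo numerical equivalence $\equiv$, with its natural $\Q$-structure.
\item $d_i(f):=\lim_j((f^j)^*H^i\cdot H^{n-i})^{1/j}$. The number $d_1(f)$ is the spectral radius of $f^*|_{\N^1(X)}$. We often denote it by $\delta$.
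\item For an equivariant dominant rational map $\pi:X\dashrightarrow Y$, the \textit{product formula} says that $d_1(f)$ is the maximum of $d_1(f|_Y)$ and the relative dynamical degree $d_1(f|_\pi)$; cf.~\cite[Notation 2.1]{MMSZZ22}.
\item $W_f\subseteq\N^1(X)$ is the sum of those primary components of $f^*$ over $\Q$ whose irreducible polynomial has a root of modulus $d_1(f)$.
\item Following \cite{MZ23}, $f$ is \textit{$\delta$-imprimitive} if some iterate descends along a dominant rational map to a variety of smaller positive dimension, with the same first dynamical degree. It is \textit{quasi-abelian} if some iterate lifts along a finite cover $A\to X$, \'etale in codimension one, with $A$ an abelian variety.
\end{itemize}
\end{notation}

Conjecture \ref{conj} and Question \ref{Q}, taken for all $d$, are not affected by replacing $f$ with an iterate or $K$ with a finite extension. We do both freely. The following facts are taken from \cite[Theorem 1.5 and Lemmas 2.5--2.9]{MMSZ23}, apart from the polarized case of (4), which is Northcott's theorem for the canonical height.

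\begin{lemma}\label{lem-known}
Let $f$ and $g$ be surjective endomorphisms of projective varieties $X$ and $Y$.
\begin{enumerate}
\item For any $x$ there are $s,t\ge1$ such that $\overline{O_{f^s}(f^t(x))}$ is irreducible, $f^s$-invariant, and of the same dimension as $\overline{O_f(x)}$. Arithmetic degrees may be computed on invariant subvarieties.
\item If $\pi:X\to Y$ is an equivariant generically finite surjective morphism, then $\alpha_f(x)=\alpha_g(\pi(x))$ for $x$ outside the exceptional locus of $\pi$.
\item If $X\dashrightarrow Y$ is equivariant and dominant and $d_1(f)=d_1(g)$, then sAND for $g$ implies sAND for $f$. The converse holds when $\dim X=\dim Y$.
\item sAND, and hence KSC, holds when $\dim X\le2$ and when $f$ is polarized or quasi-abelian.
\end{enumerate}
\end{lemma}

We also use two structure theorems.

\begin{theorem}[{\cite[Theorems 1.7 and 8.1]{MMSZZ22}}]\label{thm-div}
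A surjective endomorphism $f$ of a normal projective variety has only finitely many invariant SDD prime divisors. If it has infinitely many periodic ones, then some iterate $f^s$ descends to an endomorphism of degree $d_1(f)^s$ of a curve.
\end{theorem}

\begin{theorem}[{\cite[Theorems 3.5 and 1.3]{MZ23}}]\label{thm-MZ}
Let $f:X\to X$ be a non-isomorphic surjective endomorphism over an algebraically closed field of characteristic zero.
\begin{enumerate}
\item If $X$ is a normal projective surface, then after iteration $f$ is $\delta$-imprimitive, quasi-abelian or polarized.
\item If $X$ is a smooth projective threefold, then after iteration $f$ preserves a non-constant rational function, or is quasi-abelian, or is polarized, or lifts to a $\delta$-imprimitive endomorphism of a finite cover of $X$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem-W}
Let $V$ be an $f$-periodic SDD subvariety and $C$ a curve with $f^t(C)\subseteq V$ for some $t\ge 0$. Then $W_f\cdot C=0$.
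\end{lemma}

\begin{proof}
Say $f^s(V)=V$. The restriction $\N^1(X)\to\N^1(V)$ is defined over $\Q$ and commutes with $(f^s)^*$. Every eigenvalue of $(f^s)^*$ on $W_f$ has a Galois conjugate of modulus $\delta^s$, and no eigenvalue on $\N^1(V)$ does. So $W_f|_V=0$. Now use $W_f=(f^t)^*W_f$ and the projection formula.
\end{proof}

\begin{lemma}\label{lem-height}
Let $D$ be a Cartier divisor with $\chi(f^*)D\sim_\Q0$, where $\chi\in\Z[T]$ is non-zero and has all its roots of modulus $>1$. Then the height $h_D$ is bounded on the set of $f$-preperiodic points.
\end{lemma}

\begin{proof}
The shift $T$ has norm $1$ on the space $\ell^\infty$ of bounded sequences, so $\chi(T)$ has a bounded inverse there. For preperiodic $x$, the sequence $a=(h_D(f^j(x)))_{j\ge0}$ lies in $\ell^\infty$. By functoriality of heights, $\|\chi(T)a\|_\infty$ is bounded independently of $x$. Hence so is $\|a\|_\infty$.
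\end{proof}

The next lemma is a uniform version of the $p$-adic interpolation of Bell, Ghioca and Tucker \cite{BGT10}.

\begin{lemma}\label{lem-padic}
Let $f$ be a surjective endomorphism of a smooth projective variety $X$. Let $\Delta=\sum\Delta_i$ be a reduced divisor, possibly zero, such that $f^*\Delta_i=q_i\Delta_i$ with $q_i\ge2$ and $f$ is \'etale outside $\Delta$. Given $d$, there are $s,t\ge1$ with the following properties.
\begin{enumerate}
\item $f^{t+s}(x)=f^t(x)$ for every preperiodic $x\in X(d)\setminus\Delta$.
\item If $f$ is an automorphism, then $\overline{O_{f^s}(x)}$ is irreducible for every $x\in X(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a place $v$ of $K$ over an odd prime $p$ such that all the hypotheses hold on a smooth projective model $\mathscr X$ at $v$. The extensions of $K_v$ of degree at most $d$ lie in one finite extension. Let $\OO$ be its ring of integers, so that $X(d)\subseteq\mathscr X(\OO)$. The intersection multiplicity of a point of $\mathscr X(\OO)\setminus \Delta$ with the closure of $\Delta_i$ is multiplied by $q_i$ under $f$, so it is zero for a preperiodic point. Thus the model of $f$ is \'etale along the reduction of each orbit under consideration.

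Choose $t\ge 1$ with $f^{2t}=f^t$ on the finite set $\mathscr X(\OO/p^2)$. Put $y=f^t(x)$ in case (1) and $y=x$ in case (2). Then $f^t(y)\equiv y$ modulo $p^2$. Local parameters at $y$, divided by $p$, identify the points congruent to $y$ modulo $p$ with $\OO^n$. In these coordinates $f^t$ is a restricted power series, congruent modulo $p$ to an element of $\GL_n(\OO)$. Let $s=t\cdot\sharp\GL_n(\OO/p)$. Then $f^s$ is congruent to the identity modulo $p$. By \cite[Theorem 1]{Poo14}, the map $j\mapsto f^{sj}(y)$ is given by restricted power series in $j\in\Z_p$. So a closed subset containing $f^{sj}(y)$ for infinitely many $j$ contains it for all $j$. Hence $\overline{O_{f^s}(y)}$ is irreducible, and it is a single point if $y$ is preperiodic.
\end{proof}

\section{Rational curves with unipotent action}\label{sec-unip}

In this section and the next, the ground field $k$ is algebraically closed of characteristic zero. Let $\sigma$ be the automorphism $t\mapsto t+1$ of $\PP^1$. In the coordinate $z=1/t$ at $\infty$, it reads $\sigma(z)=z/(1+z)$.

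A \textit{$\sigma$-sheaf} is a coherent sheaf $E$ on $\PP^1$ with an isomorphism $\sigma^*E\to E$. We write $E(-a)$ for the $\sigma$-sheaf $E\otimes\OO(-a\cdot\infty)$. Let $H^i_\sigma(E)$ be the equivariant cohomology for the group $\langle\sigma\rangle\cong\Z$; see \cite[Chapter V]{Gro57}. It has the usual long exact sequences, $H^0_\sigma(E)=H^0(E)^\sigma$, and there is a functorial exact sequence
\begin{equation}\label{eq-HS}
0\to H^0(E)/(\sigma-1)H^0(E)\to H^1_\sigma(E)\to H^1(E)^\sigma\to0 .
\end{equation}

The point of the following lemma is that the twist depends on the rank of $E$ alone, and not on its splitting type.

\begin{lemma}\label{lem-shift}
Let $E$ be a locally free $\sigma$-sheaf of rank $r$. Then the natural map $H^1_\sigma(E(-r))\to H^1_\sigma(E)$ is zero.
\end{lemma}

\begin{proof}
Let $r=1$. Then $E=\OO(a\cdot\infty)$, with $\sigma$ acting by $g(t)\mapsto\rho\, g(t+1)$ for some $\rho\in k^*$. For $a\ge0$, the space $H^0(E)$ has basis $1,t,\dots,t^a$. For $a\le-2$, the space
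$$H^1(E)=k((z))\big/\big(k[t]+t^ak[[z]]\big)$$
has basis $t^{-1},\dots,t^{a+1}$. All other cohomology groups vanish. The only eigenvalue of $\sigma$ on these spaces is $\rho$, so $H^1_\sigma(E)=0$ if $\rho\ne1$.

If $\rho=1$, then $(\sigma-1)t^j=jt^{j-1}+(\text{lower powers of }t)$. By \eqref{eq-HS}, the group $H^1_\sigma(E)$ is spanned by the class of $t^a$ if $a\ge0$, is zero if $a=-1$, and is spanned by $t^{a+1}$ if $a\le-2$. For $a\ge1$, the generator $t^{a-1}$ of $H^1_\sigma(E(-1))$ lies in $(\sigma-1)H^0(E)$. For $a\le-2$, the generator $t^a$ of $H^1_\sigma(E(-1))$ is zero in $H^1(E)$. For $a=0$ and $a=-1$, one of the two groups is zero. This settles $r=1$.

Let $r>1$. An eigenvector of $\sigma$ in $H^0(E(a))$, with $a\gg0$, generates a $\sigma$-stable line subbundle $L\subseteq E$ after saturation. Take a class in $H^1_\sigma(E(-r))$, and let $\xi$ be its image in $H^1_\sigma(E(-1))$. By induction applied to $(E/L)(-1)$, the class $\xi$ dies in $H^1_\sigma((E/L)(-1))$. So it comes from $H^1_\sigma(L(-1))$, which maps to zero in $H^1_\sigma(L)$.
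\end{proof}

\begin{corollary}\label{cor-lift}
Let $E$ be a locally free $\sigma$-sheaf of rank $r$. Every $\sigma$-invariant section of $E/E(-r-2)$ agrees modulo $z^2$ with a $\sigma$-invariant global section of $E$.
\end{corollary}

\begin{proof}
The obstruction to lifting the reduction modulo $z^2$ lies in the image of $H^1_\sigma(E(-r-2))\to H^1_\sigma(E(-2))$. Apply Lemma \ref{lem-shift} to $E(-2)$.
\end{proof}

\begin{proposition}\label{prop-unip}
Let $f$ be an automorphism of a smooth projective variety $X$, and $N$ a line bundle with $f^*N\cong N$. Then $\deg\psi^*N$ takes only finitely many values as $\psi$ ranges over the morphisms $\PP^1\to X$ with $f\circ\psi=\psi\circ\sigma$.
\end{proposition}

\begin{proof}
Let $n=\dim X$, and fix an isomorphism $\tau:f^*N\to N$. It suffices to treat those $\psi$ for which the fixed point $\psi(\infty)$ lies in a given open set $U$ on which $N$ has a generator $e$. On $U'=U\cap f^{-1}(U)$, write $\tau(f^*e)=ue$ with $u$ a unit. Let $J$ be the scheme of jets
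$$\phi:\Spec k[z]/(z^{n+2})\to U'\quad\text{with}\quad f\circ\phi=\phi\circ\sigma .$$
It is of finite type over $k$. Define a regular function $\Phi$ on $J$ by
$$u(\phi(z))\equiv u(\phi(0))\,\big(1+\Phi(\phi)z\big)\pmod{z^2}.$$
It depends only on $\phi$ modulo $z^2$. Denote by $[\psi]\in J$ the jet of $\psi$ at $\infty$.

\medskip
\noindent\textit{Claim.} Let $A=k$ or $A=k[\epsilon]/(\epsilon^2)$. Let $\psi:\PP^1_A\to X$ satisfy $f\circ\psi=\psi\circ\sigma$ and $\psi(\infty)\in U$, and let $m$ be the degree of $\psi^*N$. Then $\Phi([\psi])=m$ in $A$.
\medskip

Indeed, $\psi^*N\cong\OO(m\cdot\infty)$ because $H^1(\PP^1,\OO)=0$. The action of $\sigma$ induced by $\tau$ is the standard one times a constant $c\in A^*$. Near $\infty$, write the rational section $1$ as $z^mw(z)\,\psi^*e$ with $w$ a unit. Applying $\sigma$ gives
$$c\,z^mw(z)=\sigma(z)^m\,w(\sigma(z))\,u(\psi(z)).$$
Since $\sigma(z)\equiv z$ modulo $z^2$, we obtain
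$$u(\psi(z))=c\,(1+z)^m\,\frac{w(z)}{w(\sigma(z))}\equiv c\,(1+mz)\pmod{z^2},$$
and the claim follows.

Now suppose there are infinitely many maps $\psi_i$ with distinct degrees. Let $Y$ be an irreducible component of the closure of $\{[\psi_i]\}$ that contains infinitely many of these jets. They are dense in $Y$, and $\Phi|_Y$ is not constant by the claim. As $k$ has characteristic zero, there are a map $\psi=\psi_i$ and a tangent vector $v$ to $Y$ at $[\psi]$ with $d\Phi(v)\ne0$.

The differential of $f$ makes $E=\psi^*T_X$ a locally free $\sigma$-sheaf of rank $n$. A tangent vector to $J$ at $[\psi]$ is an invariant section of $E/E(-n-2)$. By Corollary \ref{cor-lift}, $v$ agrees modulo $z^2$ with an invariant global section $v'$ of $E$. This section defines a deformation $\psi':\PP^1_{k[\epsilon]/(\epsilon^2)}\to X$ of $\psi$ with $f\circ\psi'=\psi'\circ\sigma$. Put $m=\deg\psi^*N$. The claim gives
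$$m=\Phi([\psi'])=m+\epsilon\, d\Phi(v')=m+\epsilon\, d\Phi(v),$$
a contradiction.
\end{proof}

\section{Orbit closures of linear type: Proof of Theorem \ref{main-curve}}

Fix an isomorphism $f^*N\to N$. At a point $p\in\Fix(f)$, it acts on the fibre of $N$ by a scalar $u(p)$. This scalar and the coefficients of the characteristic polynomial of $df_p$ are regular functions on the reduced projective scheme $\Fix(f)$, so they take finitely many values. Hence the $u(p)$ and the eigenvalues of the $df_p$ generate a finitely generated group $\Gamma\subseteq k^*$. Choose a basis $\ell_1,\dots,\ell_a$ of $\Hom(\Gamma,\Z)$. Let $c$ be an upper bound for the degrees in Proposition \ref{prop-unip} and for the finitely many numbers
$$\big|\ell_j\big(u(p)/u(p')\big)\big|,\qquad 1\le j\le a,\quad p,p'\in\Fix(f).$$

\begin{proof}[Proof of Theorem \ref{main-curve}]
We have $f(V)=V$. Embed $V$ by the complete linear system of a very ample power $N^b|_V$. Then $f|_V$ is a projective linear transformation. Let $G$ be the Zariski closure of the group it generates. This is a commutative linear algebraic group acting faithfully on $V$, and the orbit $Gx$ is dense. The stabilizer of $x$ fixes $Gx$ pointwise, so it is trivial. Thus $G\cong Gx$ is connected of positive dimension. Write $G=T\times G_u$ and $f|_V=f_sf_u$, where $f_s$ generates a dense subgroup of the torus $T$, and $G_u$ is trivial or isomorphic to $\mathbb G_a$.

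If $T$ is trivial, identify $G$ with $\mathbb G_a$ so that $f|_V$ corresponds to $1$. The orbit map of $x$ extends to a birational morphism $\psi:\PP^1\to V$ with $f\circ\psi=\psi\circ\sigma$. By Proposition \ref{prop-unip}, we may take $C=V$.

Suppose $T$ is not trivial. By Borel's theorem, $G$ fixes a point $p\in V$. The kernel of the action of $T$ on the Zariski tangent space $T_pV$ is diagonalizable. So it acts trivially on $\OO_{V,p}$, hence on $V$, and is trivial. Therefore the weights of $T_pV$ generate the character group $X^*(T)$. Their values at $f_s$ are eigenvalues of $df_p$. It follows that $\chi\mapsto\chi(f_s)$ embeds $X^*(T)$ into $\Gamma$. For some $j$, the rule
$$\langle\chi,\eta\rangle=\ell_j(\chi(f_s))$$
then defines a non-trivial cocharacter $\eta:\mathbb G_m\to T$.

Extend $t\mapsto\eta(t)x$ to a non-constant morphism $\psi:\PP^1\to V$, and lift the action of $\eta$ to $N^b|_V$. Up to sign, $b\deg\psi^*N$ is the difference of the weights of $\eta$ on the fibres at $\psi(0)$ and $\psi(\infty)$. The weight is constant on each connected component of the fixed locus $V^\eta$. Each such component is projective and $G$-stable, so it contains a $G$-fixed point. We may thus compute the two weights at $G$-fixed points $p'$ and $p''$.

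The ratio of the actions on the fibres of $N^b$ at $p'$ and $p''$ is a character $\chi$ of $G$, and $\chi(f_s)=\chi(f|_V)=(u(p')/u(p''))^{\pm b}$. Hence
$$\deg\psi^*N=\tfrac1b\,|\langle\chi,\eta\rangle|=\big|\ell_j\big(u(p')/u(p'')\big)\big|\le c,$$
and we may take $C=\psi(\PP^1)$.
\end{proof}

\section{Threefolds with an invariant function}

This section settles the case left open in \cite{MZ23}, for automorphisms as well. The use of the iterated ramification divisor in Lemma \ref{lem-prep} is suggested by the dynamical Iitaka fibration of that paper.

\begin{theorem}\label{thm-family}
Let $f$ be a surjective endomorphism of a smooth projective threefold $X$ with $\delta=d_1(f)>1$. Suppose some iterate of $f$ preserves a non-constant rational function. Then $Z_f(d)$ is not Zariski dense for any $d$.
\end{theorem}

\begin{notation}\label{not-family}
Normalize the graph of the invariant function, take the Stein factorization, and iterate $f$. We get a birational morphism $\nu:X'\to X$ from a normal projective threefold, a lift $f'$ of $f$, and a fibration $\pi:X'\to B$ onto a smooth curve with $\pi\circ f'=\pi$. Let $S$ be the geometric generic fibre of $\pi$, a normal projective surface, and let $g$ be the induced endomorphism of $S$. By the product formula, $d_1(g)=\delta$.

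The map $f'$ permutes the components of each fibre of $\pi$, and only finitely many fibres are reducible. So after iteration $f'^{-1}(E)=E$ for every component $E$ of a fibre. Comparing multiplicities in $f'^*\pi^*b=\pi^*b$, we find
\begin{equation}\label{eq-vert}
f'^*E=E\quad\text{for every $\pi$-vertical prime divisor }E .
\end{equation}

The map $g^*$ multiplies the intersection form on $\N^1(S)$ by $\deg g$, so its eigenvalues are permuted by $\theta\mapsto(\deg g)/\theta$. In particular $\deg g\le\delta^2$. We distinguish three cases.
\begin{itemize}
\item[(I)] $\deg g<\delta^2$, and some power of $\delta$ is rational.
\item[(II)] $\deg g<\delta^2$, and no power of $\delta$ is rational.
\item[(III)] $\deg g=\delta^2$. Then all eigenvalues of $g^*|_{\N^1(S)}$ have modulus $\delta$.
\end{itemize}
\end{notation}

\begin{lemma}\label{lem-I}
In Case \textup{(I)}, sAND holds for $f$.
\end{lemma}

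\begin{proof}
After iteration $\delta$ is an integer. It is not a unit, so $g$ is not an automorphism. No iterate of $g$ is polarized, since $\deg g<\delta^2$. By Theorem \ref{thm-MZ}(1), $g$ is $\delta$-imprimitive or, after iteration, lifts to an abelian surface $A$. In the second case the $\delta$-eigenspace in $\N^1(A)$ is totally isotropic, so it is a line by the Hodge index theorem. This line is rational, and it contains a non-zero nef class by the Perron--Frobenius theorem. It is therefore spanned by the fibre class of an equivariant elliptic fibration of $A$.

In either case, after iteration, $g$ lifts to an endomorphism $g'$ of a normal projective surface $S'$, generically finite over $S$, with an equivariant fibration $S'\to C$ such that the induced map on the curve $C$ has degree $\delta$. For a fibre $F$ we have $g'^*F\equiv\delta F$, and hence $g'_*F\equiv\mu F$ with $\mu=(\deg g)/\delta<\delta$. The curve $C$ has infinitely many periodic points. The fibres over almost all of them are integral, and $g'^s$ has degree $\mu^s$ on such a fibre of period $s$.

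The images of these fibres in $S$ sweep out infinitely many periodic prime divisors of $X'$, which are SDD by the product formula. Almost all of them map birationally onto divisors of $X$. We conclude by Theorem \ref{thm-div} and Lemma \ref{lem-known}(3), (4).
\end{proof}

\begin{lemma}\label{lem-finite}
In Cases \textup{(II)} and \textup{(III)}, there is a proper closed subset of $X$ outside which every point $x$ with $\alpha_f(x)<\delta$ is preperiodic.
\end{lemma}

\begin{proof}
Let $N_S$ and $W_S$ be the images of $\N^1(X')$ and $W_{f'}$ in $\N^1(S)$. Then $N_S$ contains an ample class, and $W_S$ is the sum of the primary components of $N_S$ having an eigenvalue of modulus $\delta$.

We claim that $W_S$ contains a big class. In Case (III), $W_S=N_S$. In Case (II), the Perron--Frobenius theorem gives a nef class $0\ne L\in W_S$ with $g^*L=\delta L$, and then $L^2=0$. The radical of the intersection form on $W_S$ is rational, $g^*$-stable and totally isotropic, so it has dimension at most one. As $\delta$ is irrational, $L$ is not in the radical. So $L\cdot D_0>0$ for some $D_0\in W_S$, and $tL+D_0$ is big for $t\gg0$.

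Choose a rational class $D\in W_{f'}$ that is big on $S$. For a sufficiently ample divisor $A$ on $B$, the class $D+\pi^*A$ is big. Write it as the sum of an ample class and an effective $\Q$-divisor $E$. Every $\pi$-vertical curve $C$ with $D\cdot C=0$ lies in $\Supp E$.

Let $x\in X'$ have infinite orbit and $\alpha_{f'}(x)<\delta$. By Lemma \ref{lem-known}(1), some $f'^t(x)$ has a dense $f'^s$-orbit in a periodic subvariety $V$ of positive dimension, and $V$ lies in a fibre of $\pi$. By KSC in dimension at most two, $V$ is SDD. Since $f'$ is finite and $X'$ is normal, every component of $f'^{-t}(V)$ has dimension $\dim V$. So $x$ lies on a vertical curve $C\subseteq f'^{-t}(V)$. Lemma \ref{lem-W} gives $D\cdot C=0$, whence $x\in\Supp E$. Lemma \ref{lem-known}(2) transfers the conclusion to $X$.
\end{proof}

\begin{lemma}\label{lem-prep}
In Cases \textup{(II)} and \textup{(III)}, the preperiodic points in $X(d)$ are not Zariski dense.
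\end{lemma}

\begin{proof}
Let $R\sim K_X-f^*K_X$ be the ramification divisor of $f$, and let $\mathcal R$ be the set of prime divisors occurring in some $(f^j)^*R$ with $j\ge0$.

Suppose $\mathcal R$ is finite. It contains all components of the preimages of its members, so $f^{-1}$ permutes it. After iteration, $f^*E=q_EE$ for each $E\in\mathcal R$, and $f$ is \'etale outside the sum $\Delta$ of those $E$ with $q_E\ge2$. By Lemma \ref{lem-padic}(1), the preperiodic points of $X(d)$ lie in $\Delta\cup\{f^{t+s}=f^t\}$. This is a proper closed subset because $\delta>1$.

This covers Case (II). Indeed, there no iterate of $g$ is $\delta$-imprimitive or polarized. So $g$ is an automorphism or is quasi-abelian by Theorem \ref{thm-MZ}(1), and in both cases it is \'etale in codimension one. Together with \eqref{eq-vert}, this gives $R=0$.

It remains to treat Case (III) with $\mathcal R$ infinite. Let $\chi$ be the product of the characteristic polynomials of $g^*$ on $\N^1(S)$ and on the abelian variety $\Pic^\circ(S)$. The roots of the first factor have modulus $\delta$, so those of the second have modulus $\sqrt\delta$ by \cite[Proposition 6.3]{MMSZZ22}. Since $\chi(g^*)$ annihilates $\Pic(S)\otimes\Q$, the divisor $\chi(f'^*)\nu^*K_X$ is $\Q$-linearly equivalent to a vertical divisor. By \eqref{eq-vert}, the latter is fixed by $f'^*$. Therefore
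$$\chi(f^*)R\sim(1-f^*)\chi(f^*)K_X\sim_\Q0 .$$

As divisors, the $(f^j)^*R$ are linearly independent: a relation would put all of them in the span of finitely many, and $\mathcal R$ would be finite. So a multiple of $\chi(f^*)R$ is the divisor of a non-constant rational function $\varphi$. Write $\operatorname{div}\varphi=D_1-D_2$, where $D_1$ and $D_2$ are non-negative integral combinations of the $(f^j)^*R$. Outside $\Supp(D_1+D_2)$ we have
$$h(\varphi(x))\le h_{D_1}(x)+O(1).$$
Since $\chi(f^*)D_1\sim_\Q0$, Lemma \ref{lem-height} bounds the right side on preperiodic points. By Northcott's theorem, the preperiodic points of $X(d)$ lie in the union of $\Supp(D_1+D_2)$ and finitely many fibres of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-family}]
Combine Lemmas \ref{lem-I}, \ref{lem-finite} and \ref{lem-prep}.
\end{proof}

\section{Automorphisms of threefolds}

In this section $f$ is an automorphism of a smooth projective threefold $X$ with $\delta=d_1(f)>1$, and $H$ is an ample divisor. As $\det f^*|_{\N^1(X)}=\pm1$, we also have $\delta_-:=d_1(f^{-1})>1$. Fix non-zero nef classes $L_\pm$ with
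$$f^*L_+=\delta L_+,\qquad f^*L_-=\delta_-^{-1}L_- .$$
They are not proportional, so the curve class $L_+\cdot L_-$ is not zero; see \cite{DS04} or \cite[Lemma 7.1]{MMSZZ22}.

To apply Theorem \ref{main-curve}, we need an invariant class that measures the degree of invariant curves. We obtain it from the following form of the Hodge index theorem, in the manner of Dinh and Sibony \cite{DS04}.

\begin{lemma}\label{lem-hodge}
Let $A,L,F\in\N^1(X)$, with $A$ and $L$ nef and $A\cdot L\ne0$. If $A\cdot F^2=A\cdot F\cdot L=0$, then $A\cdot F=c\,A\cdot L$ for some $c\in\R$.
\end{lemma}

\begin{proof}
The form $Q(D,D')=A\cdot D\cdot D'$ has at most one positive eigenvalue, and $Q(H,H)>0$. So $Q$ is negative semi-definite on $H^\perp$. Since $Q(L,H)>0$, we can choose $c$ with $D=F-cL\in H^\perp$. Then $Q(D,D)=c^2Q(L,L)\ge0$, so $D$ lies in the kernel of $Q$.
\end{proof}

\begin{lemma}\label{lem-ss}
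All Jordan blocks of $f^*|_{\N^1(X)}$ with eigenvalue $1$ have size one.
\end{lemma}

\begin{proof}
Let $E_1$ be the generalized eigenspace for the eigenvalue $1$. Suppose its largest block has size $r\ge2$, and choose $D\in E_1$ with $F:=(f^*-1)^{r-1}D\ne0$. Then $f^*F=F$. For $D'\in E_1$, both sides of
$$((f^j)^*D)^2\cdot D'=D^2\cdot(f^{-j})^*D'$$
are polynomials in $j$. The right side has degree at most $r-1<2r-2$. The coefficient of $j^{2r-2}$ on the left is a non-zero multiple of $F^2\cdot D'$, so $F^2\cdot D'=0$. Being invariant, $F^2$ is also orthogonal to the other generalized eigenspaces. Hence $F^2=0$.

Next, $F\cdot L_+\cdot L_-=0$. If $\delta\ne\delta_-$, this follows by applying $f^*$. If $\delta=\delta_-$, then $L_+\cdot L_-$ is invariant, and $F$ lies in the image of $f^*-1$.

Lemma \ref{lem-hodge} now gives $L_+\cdot F=c\,L_+\cdot L_-$. The map $f^*$ multiplies the left side by $\delta$ and the right side by $\delta/\delta_-$, so $L_+\cdot F=0$. A second application gives $H\cdot F=c'H\cdot L_+$, and so $F=c'L_+$ by the hard Lefschetz theorem. Comparing eigenvalues, we get $F=0$, a contradiction.
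\end{proof}

By Lemma \ref{lem-ss}, $\N^1(X)=\ker(f^*-1)\oplus\operatorname{im}(f^*-1)$ over $\Q$, and the second summand has degree zero on every $f$-invariant curve. A suitable positive multiple of the first component of $H$ is therefore represented by a line bundle $N$ with
\begin{equation}\label{eq-N}
P:=f^*N\otimes N^{-1}\in\Pic^\circ(X),\qquad N\cdot C\ge H\cdot C\ \text{ whenever } f(C)=C .
\end{equation}

\begin{proposition}\label{prop-curves}
Suppose $f$ preserves no non-constant rational function. Let $\mathcal C$ be the set of irreducible curves of the form $\overline{O_f(x)}$ with $x\in X(d)$. Then the union of these curves is not Zariski dense.
\end{proposition}

\begin{proof}
Assume that it is dense. The automorphism $f$ has infinite order on each $C\in\mathcal C$. So the normalization $\widetilde C$ is either rational, or of genus one with $f$ acting by a translation of infinite order.

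Let $\alb:X\to A$ be the Albanese morphism, and put $\beta(y)=\alb(f(y))-\alb(y)$. In both cases $\beta$ is constant on $C$. Hence $\beta\circ f=\beta$ on a dense set, and so on $X$. By our hypothesis, $\beta$ is a constant $b\in A$. We show that $N\cdot C$ is bounded on $\mathcal C$.

\medskip
\noindent\textit{Case $b=0$.} Then $\alb\circ f=\alb$, so $A=0$ and $f^*N\cong N$. A line bundle of positive degree on a curve of genus one is not preserved by a translation of infinite order. So every $C\in\mathcal C$ is rational, and Theorem \ref{main-curve}, applied to $V=C$, bounds $N\cdot C$.

\medskip
\noindent\textit{Case $b\ne0$.} Then no $C=\overline{O_f(x)}\in\mathcal C$ is rational. The point $x$ is not periodic, so it is a smooth point of $C$. With origin $x$, the curve $\widetilde C$ is an elliptic curve over $K(x)$, and $f$ acts on it as the translation $t_a$ by a non-torsion $K(x)$-point $a$. The homomorphism $\iota:\widetilde C\to A$ given by $y\mapsto\alb(y)-\alb(x)$ sends $a$ to $b$. So $\widetilde C$ is isogenous to the Zariski closure $E$ of $\Z b$, an elliptic curve that does not depend on $C$.

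Two $\Kb$-isogenous elliptic curves over a number field are related by an isogeny whose degree is bounded in terms of the degree of the field and the Faltings height of one of them \cite[Th\'eor\`eme 1.4]{GR14}. So the curves $\widetilde C$ fall into finitely many $\Kb$-isomorphism classes. An isomorphism of elliptic curves is defined over an extension of degree at most $6$ of a common field of definition. By Northcott's theorem, the N\'eron--Tate height $\hat h(a)$, taken with respect to the origin of $\widetilde C$, is at least some $\varepsilon>0$ independent of $C$.

Regard $P$ as an element of $\Pic^\circ(A)$, with canonical height $\hat h_P$. Then $\iota^*P\cong t_a^*N\otimes N^{-1}$ on $\widetilde C$. The canonical height $\hat h_N$ on $\widetilde C$ is $(N\cdot C)\hat h$ plus a linear function. Hence
$$\hat h_P(b)=\hat h_{\iota^*P}(a)=\hat h_N(2a)-2\hat h_N(a)=2\,(N\cdot C)\,\hat h(a),$$
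and $N\cdot C\le\hat h_P(b)/(2\varepsilon)$.

\medskip
By \eqref{eq-N}, the curves in $\mathcal C$ have bounded degree in both cases. The $f$-invariant effective $1$-cycles of bounded degree form a closed subset of a Chow variety, so the union of their supports is closed. It is dense, and thus equal to $X$. It follows that $\alpha_f(y)=1$ for every $y\in X(\Kb)$.

On the other hand, $L_+$ is represented by an $\R$-divisor $L$ with $f^*L\sim_\R\delta L$ \cite[Theorem 6.4]{MMSZZ22}. The function $\lim_j\delta^{-j}h_L\circ f^j$ equals $h_L+O(1)$ and vanishes wherever $\alpha_f<\delta$. So $h_L$ is bounded on $X(\Kb)$. This is impossible on a curve of positive $L$-degree.
\end{proof}

\begin{theorem}\label{thm-aut}
Suppose no iterate of $f$ preserves a non-constant rational function. Then $Z_f^\circ(d)$ is not Zariski dense.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-padic}(2), after iteration $V=\overline{O_f(x)}$ is irreducible and $f$-invariant for every $x\in X(d)$. Let $x\in Z_f^\circ(d)$. If $\dim V=0$, then $x\in\Fix(f)\neq X$. The case $\dim V=1$ is covered by Proposition \ref{prop-curves}. If $\dim V=2$, then $V$ is SDD by KSC for surfaces, and there are finitely many such $V$ by Theorem \ref{thm-div}.
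\end{proof}

\section{Proofs of Theorem \ref{main-3} and Corollary \ref{main-cor}}

\begin{proof}[Proof of Theorem \ref{main-3}]
We first check that the closure $Y$ of $Z_f^\circ(d)$ is not $X$. By Theorem \ref{thm-family}, we may assume that no iterate of $f$ preserves a non-constant rational function. If $f$ is an automorphism, apply Theorem \ref{thm-aut}. Otherwise sAND holds for $f$ by Theorem \ref{thm-MZ}(2) and Lemma \ref{lem-known}(3), (4), as Meng and Zhang observed in \cite{MZ23}.

Since $f(Y)\subseteq Y$, the descending chain of closed sets $f^m(Y)$ stabilizes at some $Y'=f^m(Y)$. The components $V_1,\dots,V_r$ of $Y'$ are permuted by $f$ and have dimension at most two. The set $f^m(Z_f^\circ(d))\subseteq Z_f(d)$ meets each $V_i$ in a dense subset. If $V_i$ were not SDD, this would contradict sAND for the restriction of an iterate of $f$ to $V_i$. So each $V_i$ is SDD, and $Z_f^\circ(d)\subseteq f^{-m}(Y')$.

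Finally, if KSC holds for $f$, then $Z_f(d)=Z_f^\circ(d)$ is not dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-cor}]
Case (2) is Theorem \ref{thm-family}. In the other cases it suffices to know KSC. In case (1) this is \cite[Theorem 1.7]{MZ23}, so let $f$ be an automorphism. In case (3), KSC is proved in \cite{CLO22}. By \cite{SXY25}, the arithmetic degree of a point with dense orbit is one of the numbers $\mu_i(f)$, which here are $d_1(f)$, $d_2(f)/d_1(f)$ and $1/d_2(f)$. In case (4), each of them is either equal to $d_1(f)$ or less than $1$, so KSC holds.
\end{proof}

The following example shows that Theorem \ref{main-3} cannot be obtained from the finiteness of $S_f$. It gives a negative answer to \cite[Question 1.1(1)]{MMSZZ22} on a smooth projective threefold.

\begin{example}\label{ex}
Let $\OO_D$ be a maximal order in an indefinite quaternion division algebra over $\Q$, and let $\Lambda$ be a torsion-free congruence subgroup of its group of units of norm one. The Shimura curve $B=\Lambda\backslash\mathbb H$ is compact. It carries a family $X\to B$ of abelian surfaces with $H_1(X_b,\Z)=\OO_D$, on which the monodromy group $\Lambda$ acts by multiplication, say on the left. The threefold $X$ is smooth, projective and defined over a number field.

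Let $f$ be multiplication by $2$. A symmetric relatively ample line bundle $L$, trivial on the zero section, satisfies $f^*L\cong L^4$, and $d_1(f)=4$. Every surface in $X$ contains a vertical curve, so $L$ is not numerically trivial on it. Hence no periodic surface is SDD.

By strong approximation, $\Lambda$ maps onto $\mathrm{SL}_2(\mathbb F_\ell)\subseteq\OO_D/\ell\cong M_2(\mathbb F_\ell)$ for almost all primes $\ell$. For such an odd $\ell$, the non-zero matrices with zero second column form a single $\Lambda$-orbit, stable under multiplication by $2$. This orbit defines an irreducible curve $C_\ell$ of points of order $\ell$, on which $f$ acts as an automorphism. So $C_\ell\in S_f$, and $S_f$ is infinite.
\end{example}

\section{Higher dimensions: Proof of Theorem \ref{main-n}}

\begin{proof}[Proof of Theorem \ref{main-n}]
(1) Take a counterexample $(X,f)$ of least dimension. After iteration, $V_x=\overline{O_f(x)}$ is irreducible for every $x\in X(d)$, by Lemma \ref{lem-padic}(2), and $1$ is the only root of unity that can be an eigenvalue of $f^*|_{\N^1(X)}$. By semisimplicity,
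$$\N^1(X)=\ker(f^*-1)\oplus W$$
over $\Q$, where no eigenvalue on $W$ is a root of unity. Let $H$ be ample. Since $q(X)=0$, a positive multiple $eH_1$ of the first component $H_1$ of $H$ is represented by a line bundle $N$ with $f^*N\cong N$.

Let $x\in X(d)\setminus\Fix(f)$ have $\delta_f(x)=1$. By Kronecker's theorem, the eigenvalues of $f^*$ on $\N^1(V_x)$ are roots of unity. So $W|_{V_x}=0$, and $N|_{V_x}\equiv eH|_{V_x}$ is ample. By Theorem \ref{main-curve}, $x$ lies on a rational curve $C$ with
\begin{equation}\label{eq-family}
W\cdot C=0,\qquad H\cdot C\le c/e .
\end{equation}
Such points $x$ are dense, and the set of rational curves satisfying \eqref{eq-family} is stable under $f^{\pm1}$. So its closure in the Chow variety has an irreducible component $\mathcal F$ whose members cover $X$. After iteration, $f$ preserves $\mathcal F$. If $C'$ is a component of a member of $\mathcal F$, then all the curves $f^j(C')$ have degree at most $c/e$. So the class of $C'$ is periodic, and $W\cdot C'=0$.

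Let $X\dashrightarrow Y$ be the quotient of $X$ by chains of members of $\mathcal F$ \cite[Theorem IV.4.16]{Kol96}. Its general fibre $F$ is an equivalence class, and $\dim Y<\dim X$. Every curve in $F$ is numerically a rational combination of components of members of $\mathcal F$ \cite[Proposition IV.3.13.3]{Kol96}. Hence $W|_F=0$.

We may take for $Y$ the closure of the set of general fibres in the Chow variety of $X$, so that $f$ induces an automorphism $g$ of $Y$. Replace $Y$ by an equivariant resolution, and let $\widetilde X$ be an equivariant resolution of the graph of $X\dashrightarrow Y$. Since $(f^j)^*H|_F\equiv H|_F$ for all $j$, the relative dynamical degree is $1$. So $d_1(g)=d_1(f)>1$. Moreover $q(Y)=0$. The space $\N^1(Y)$ embeds equivariantly into $\N^1(\widetilde X)$, which is the direct sum of $\N^1(X)$ and the span of the exceptional divisors. These divisors are permuted, so $g^*|_{\N^1(Y)}$ is semisimple.

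Let $x\in X(d)$ have $\delta_f(x)=1$ and lie in the invariant open set over which $\widetilde X\to X$ is an isomorphism. Its image $y\in Y(d)$ has $\delta_g(y)=1$ by the product formula. Such points $y$ are dense in $Y$, contradicting the minimality of $\dim X$.

(2) By a theorem of Xie \cite{Xie25} (see also \cite[Section 2.1]{XY25}), the sum of the generalized eigenspaces of $f^*|_{\N^1(X)}$ for the eigenvalues $\mu_i(f)$ contains a big class. By our hypothesis, this class can be written as $D+D'$, where $D\in W_f$ and $\|(f^j)^*D'\|$ grows at most polynomially as $j\to+\infty$. Write $D+D'\equiv A+E$ with $A$ ample and $E$ effective.

Iterate $f$ as in (1). Let $x\in X(d)\setminus\Supp E$ have $\delta_f(x)<d_1(f)$, and put $V=V_x$. If $V$ is a point, then $\delta_f(x)=1$. Otherwise $D|_V\equiv0$ by Lemma \ref{lem-W}, and $V\not\subseteq\Supp E$, so
$$(f^j)^*A\cdot A^{\dim V-1}\cdot V\le(f^j)^*D'\cdot A^{\dim V-1}\cdot V .$$
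The right side grows at most polynomially, so again $\delta_f(x)=1$. The non-density now follows from (1). If KSC holds for the restrictions $f|_{V_x}$, then $\alpha_f(x)=\delta_f(x)$ for all $x\in X(d)$, and we obtain sAND for $f$.
\end{proof}

\begin{thebibliography}{MMSZZ22}

\bibitem[BGT10]{BGT10}
J.~P. Bell, D.~Ghioca and T.~J. Tucker, \textit{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. \textbf{132} (2010), 1655--1675.

\bibitem[CLO22]{CLO22}
J.~A. Chen, H.-Y. Lin and K.~Oguiso, \textit{On the Kawaguchi--Silverman conjecture for birational automorphisms of irregular varieties}, preprint, 2022.

\bibitem[DS04]{DS04}
T.-C. Dinh and N.~Sibony, \textit{Groupes commutatifs d'automorphismes d'une vari\'et\'e k\"ahl\'erienne compacte}, Duke Math. J. \textbf{123} (2004), 311--328.

\bibitem[GR14]{GR14}
\'E.~Gaudron and G.~R\'emond, \textit{Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies}, Comment. Math. Helv. \textbf{89} (2014), 343--403.

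\bibitem[Gro57]{Gro57}
A.~Grothendieck, \textit{Sur quelques points d'alg\`ebre homologique}, T\^ohoku Math. J. \textbf{9} (1957), 119--221.

\bibitem[KS16]{KS16}
S.~Kawaguchi and J.~H. Silverman, \textit{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. \textbf{713} (2016), 21--48.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \textit{Rational curves on algebraic varieties}, Springer, Berlin, 1996.

\bibitem[MMSZ23]{MMSZ23}
Y.~Matsuzawa, S.~Meng, T.~Shibata and D.-Q. Zhang, \textit{Non-density of points of small arithmetic degrees}, J. Geom. Anal. \textbf{33} (2023); arXiv:2002.10976.

\bibitem[MMSZZ22]{MMSZZ22}
Y.~Matsuzawa, S.~Meng, T.~Shibata, D.-Q. Zhang and G.~Zhong, \textit{Invariant subvarieties with small dynamical degree}, Int. Math. Res. Not. IMRN (2022).

\bibitem[MZ23]{MZ23}
S.~Meng and D.-Q. Zhang, \textit{Structures theorems and applications of non-isomorphic surjective endomorphisms of smooth projective threefolds}, arXiv:2309.07005.

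\bibitem[Poo14]{Poo14}
B.~Poonen, \textit{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. \textbf{46} (2014), 525--527.

\bibitem[SXY25]{SXY25}
J.~Song, J.~Xie and S.~Yang, \textit{Arithmetic degrees are cohomological Lyapunov multipliers}, arXiv:2507.17643.

\bibitem[Xie25]{Xie25}
J.~Xie, \textit{Numerical action for endomorphisms}, preprint, 2025.

\bibitem[XY25]{XY25}
J.~Xie and S.~Yang, \textit{Height arguments toward the dynamical Mordell--Lang problem in arbitrary characteristic}, arXiv:2504.01563.

\end{thebibliography}

\end{document}
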